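\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Mpos}{\mathcal M^n_{>0}}
\newcommand{\one}{\mathbf J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremDW}{Theorem DW}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The Odds Ratio with Many Types:\\ Axiomatic Foundations of Spectral Measures of Assortativeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks how assortative matching should be measured when there are many types and the marginal distributions differ across markets. With two types, standard axioms single out the odds ratio, which has been thought to lack a natural extension. We add a unanimity axiom: if every type sorts positively, so does the market, and likewise for negative sorting. We show that the sign of sorting is then decided by a Perron eigenvalue. A second ordinal axiom characterizes a one-parameter family of \emph{spectral odds ratios}. We also characterize their weighted versions. Finally, a pooling axiom selects a single ranking. It ranks markets by the lowest share of same-type couples that their odds ratios allow when men and women have the same type distribution.
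\end{abstract}

\section{Introduction}

Has assortative matching increased? The question is hard because the populations being matched change. When many more women finish college, the table of who marries whom changes even if the attraction between types does not. A measure of sorting should separate these two forces. For two types, \citet{chiappori2025} formalize this requirement as \emph{Marginal Independence} and show that, on positive tables, it leads to the odds ratio. Education, age, and income, however, take many values.

With $n$ types there are $(n-1)^2$ independent odds ratios, and the two-type axioms do not say how to combine them. \citet{chiappori2025} compute odds ratios on two-type submarkets. \citet{imamura2025}, citing Section~VI.A of that paper, give the absence of a natural multi-type odds ratio as a reason for using the aggregate likelihood ratio (ALR), although ALR violates Marginal Independence. This paper determines what the odds ratio becomes when there are three or more types. It makes three contributions.

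First, we characterize the extensions that respect agreement among types. We keep the standard axioms and continuity, and add \emph{Type Unanimity}. This axiom says that if each type's choice of partners, taken alone, counts as positive sorting, then the whole market counts as positively sorted, and likewise for negative sorting. It prescribes no formula and concerns only comparisons with random matching. Nevertheless, it forces those comparisons to be made by one of the \emph{spectral odds ratios}
\[
O_p(M)=\left[\text{Perron root of }\left(\frac{\mathbf 1\{i\ne j\}}{n-1}\Bigl(\frac{m_{ij}}{m_{ii}}\Bigr)^{p}\right)_{i,j}\right]^{-2/p},
\]
where $m_{ij}$ is the mass of couples with a type-$i$ man and a type-$j$ woman, and $O_0$ is the geometric mean of the pairwise odds ratios. If a common multiplication of all same-type counts also preserves rankings, the whole index is an increasing function of $O_p$ (Theorem~\ref{thm:main}). For two types, every $O_p$ is the ordinary odds ratio.

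Second, we allow some mismatches to count more than others, as is natural for age or income. The resulting indices are exactly the weighted spectral odds ratios (Theorem~\ref{thm:weighted}). Given the other axioms, they are also the only indices that can be read as an average of type-specific scores on each side of the market, whatever the scores and whatever the average (Corollary~\ref{cor:average}). When they all agree that one market is at least as assortative as another, so does every continuous, monotone, marginal-independent index (Proposition~\ref{prop:dominance}).

Third, we single out one ranking. A weak axiom on pooling populations forces $p=1$ (Theorem~\ref{thm:pooling}). The ranking is then that of
\[
H(M)=\frac{1}{\text{Perron root of }(m_{ij}/m_{ii})_{i,j}},
\]
which we call the \emph{intrinsic homogamy rate}. It is the lowest share of same-type couples among all markets that have the odds ratios of $M$ and the same type distribution on both sides (Proposition~\ref{prop:H}). Unlike products of odds ratios, it remains informative when some off-diagonal cells are empty.

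The main step is a rigidity result (Proposition~\ref{prop:rigidity}). Under unanimity, each type compares its own-type matches with some mean of its other matches. Men and women describe the same couples, so their verdicts must be compatible. We prove that they are compatible only if all these means are power means with a common exponent.

Section~\ref{sec:axiomatization} contains the first two contributions and Section~\ref{sec:H} the third. Section~\ref{sec:robust} treats dominance and ordered types, and Section~\ref{sec:conclusion} concludes. The appendix shows that no axiom in Theorem~\ref{thm:main} can be dropped.

\subsection*{Related literature}

The two-type characterization goes back to \citet{edwards1963}. \citet{chiappori2025} develop it for matching markets, and \citet{imamura2025} correct its treatment of empty cells. The closest multi-type result is Theorem~5 of \citet{imamura2025}. It characterizes increasing functions of $\prod_{i,j}m_{ij}^{z_{ij}}$ using Cell Scale Independence, which requires rankings to survive the multiplication of any single cell. That axiom implies both of the axioms added in Theorem~\ref{thm:main}. Those of its indices that are marginal independent and strictly monotone form the case $p=0$ of Theorem~\ref{thm:weighted}, and it excludes every other exponent.

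Statisticians have proposed many margin-free summaries, including pairwise odds ratios \citep{darroch1986} and statistics of tables standardized to uniform marginals \citep{mosteller1968}. Our question is which summaries follow from ordinal principles. We take Marginal Independence as given; \citet{naszodi2023} discusses competing ways of controlling for marginals. In the measurement of segregation, \citet{echenique2007} obtain a Perron root from axioms that include linearity, and \citet{frankel2011} obtain Atkinson indices from a one-sided invariance to marginals. To our knowledge, spectral odds ratios with $p\neq0$ have not been axiomatized or proposed as measures of assortativeness.

Our proofs borrow several tools. Row and column separability of a ranking of matrices is known to imply additivity; see \citet{mongin2015}. We have separability only on a single indifference set, and we extract from it the local hypotheses of the theorem of \citet{debreu1960}. The passage from additivity and homogeneity to power means is due to \citet{burk1936}. Proposition~\ref{prop:properties} consists of standard Collatz--Wielandt arguments, and the minimum formula in Proposition~\ref{prop:H} rests on an inequality of \citet{friedland1975}. Entrywise powers are used in a similar way in the theory of pairwise comparisons \citep{tran2016}.

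\section{Axiomatization of the odds ratio with many types}\label{sec:axiomatization}

Section~\ref{sub:axioms} states the axioms and Section~\ref{sub:spectral} defines the indices. Section~\ref{sub:rigidity} proves the rigidity result, which Sections~\ref{sub:main} and~\ref{sub:weighted} use to obtain the unweighted and weighted axiomatizations.

\subsection{Matching, indices, and axioms}\label{sub:axioms}

Men and women have types in $T=\{1,\dots,n\}$. A matching matrix $M=(m_{ij})$ has men in its rows and women in its columns. We work on the set $\Mpos$ of matrices with positive entries, and an \emph{index} is a function $I:\Mpos\to\R$. We write $x_i(M)$ and $y_j(M)$ for the row and column sums, $|M|$ for the total mass, and $\sigma(M)$ for the trace. The all-one matrix $\one$ represents random matching.

A \emph{rescaling} of $M$ is a matrix $(a_im_{ij}b_j)$ with all $a_i,b_j>0$. Two matrices are rescalings of each other exactly when all their odds ratios $m_{ij}m_{kl}/(m_{il}m_{kj})$ agree. For $k\neq l$, the matrix $M^{kl,\eps}$ is obtained by adding $\eps$ to $m_{kk}$ and $m_{ll}$ and subtracting $\eps$ from $m_{kl}$ and $m_{lk}$. The following axioms are those of \citet{chiappori2025} and \citet{imamura2025}, stated for $n$ types. We call them the \emph{standard axioms}.

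\begin{itemize}
\item \textbf{Marginal Independence.} All rescalings of a matrix have the same index.
\item \textbf{Marginal Monotonicity.} If $\eps>0$ and $M,M^{kl,\eps}\in\Mpos$, then $I(M^{kl,\eps})>I(M)$.
\item \textbf{Side Invariance.} Transposing a matrix leaves its index unchanged.
\item \textbf{Type Invariance.} Applying one permutation to both rows and columns leaves the index unchanged.
\item \textbf{Continuity.} $I$ is continuous on $\Mpos$.
\end{itemize}

We add two axioms. Let $\one^{i,M}$ be the matrix $\one$ with its $i$th row replaced by that of $M$. In this market type-$i$ men match as they do in $M$, and all other men match at random. Let $M^{[\lambda]}$ be $M$ with every diagonal entry multiplied by $\lambda>0$.

\begin{itemize}
\item \textbf{Type Unanimity.} If $I(\one^{i,M})\ge I(\one)$ for every $i\in T$, then $I(M)\ge I(\one)$. The same holds with both inequalities reversed.
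\item \textbf{Diagonal Scale Independence.} If $I(M)\ge I(M')$, then $I(M^{[\lambda]})\ge I((M')^{[\lambda]})$ for every $\lambda>0$.
\end{itemize}

Type Unanimity lets the index itself decide whether a type sorts positively, and it is silent when types disagree. The normalized trace $\sigma(M)/|M|$ satisfies it, for example. Under Marginal Independence, replacing $\one$ by any other random matching $(a_ib_j)$ gives an equivalent axiom. Diagonal Scale Independence says that strengthening the pull toward one's own type equally in two markets does not reverse their ranking. The two-type odds ratio satisfies both axioms.

\subsection{Spectral odds ratios}\label{sub:spectral}

A system of weights $W=(w_{ij})_{i\ne j}$ is \emph{admissible} if all $w_{ij}>0$ and
\[
w_i:=\sum_{j\ne i}w_{ij}=\sum_{j\ne i}w_{ji}\qquad(i\in T).
\]
Every positive symmetric system is admissible. For $p\in\R$, define the \emph{scores} of type-$i$ men and type-$j$ women by
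\[
\phi_i(M):=\frac{m_{ii}}{\bigl(\sum_{j\ne i}\frac{w_{ij}}{w_i}m_{ij}^p\bigr)^{1/p}},
\qquad
\psi_j(M):=\frac{m_{jj}}{\bigl(\sum_{i\ne j}\frac{w_{ij}}{w_j}m_{ij}^p\bigr)^{1/p}}.
\]
For $p=0$, the denominators are the corresponding weighted geometric means. Let $r(\cdot)$ denote the spectral radius, and let $K$ have zero diagonal and off-diagonal entries $K_{ij}:=(w_{ij}/w_i)(m_{ij}/m_{ii})^p$. Set
\[
S_{p,W}(M):=
\begin{cases}
r(K)^{-1/p},&p\ne0,\\[2pt]
\prod_{i\ne j}(m_{ii}/m_{ij})^{w_{ij}/\sum_kw_k},&p=0.
\end{cases}
\]
The \textbf{weighted spectral odds ratio} is $O_{p,W}:=S_{p,W}^2$. When all weights are equal, we omit $W$ and call $O_p$ the \textbf{spectral odds ratio}. If $n=2$, then $O_{p,W}(M)=m_{11}m_{22}/(m_{12}m_{21})$ for every $p$ and $W$.

\begin{proposition}\label{prop:properties}
Let $p\in\R$, let $W$ be admissible, and write $S=S_{p,W}$.
\begin{enumerate}[label=(\roman*)]
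\item $S$ is continuous, marginal independent, strictly increasing in each diagonal entry, and strictly decreasing in each off-diagonal entry. Moreover, $S(\one)=1$ and $S(M^{[\lambda]})=\lambda S(M)$.
\item $\min_i\phi_i(M)\le S(M)\le\max_i\phi_i(M)$, and both inequalities are strict unless all $\phi_i(M)$ are equal. The same holds for the scores $\psi_j$.
\item The columns of $M$ can be rescaled so that every $\phi_i$ equals $S(M)$. The rows can be rescaled so that every $\psi_j$ equals $S(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $p\ne0$. The matrix $K$ is nonnegative and irreducible. By the Perron--Frobenius theorem \citep[Chapter~8]{horn2013}, $r(K)$ is a positive eigenvalue with positive left and right eigenvectors $\ell$ and $v$, and it is continuous and strictly increasing in the entries of $K$. Rescaling the rows of $M$ leaves $K$ unchanged, and rescaling the columns conjugates $K$ by a diagonal matrix. Replacing $M$ by $M^{[\lambda]}$ multiplies $K$ by $\lambda^{-p}$, and $K$ is stochastic when $M=\one$. These facts give (i).

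The row sums of $K$ are $\phi_i^{-p}$. With $\sum_i\ell_i=1$, we obtain $S^{-p}=r(K)=\sum_i\ell_i\phi_i^{-p}$, which gives (ii) for men. Multiplying column $j$ of $M$ by $v_j^{1/p}$ makes every row sum of $K$ equal to $r(K)$, which gives (iii) for men. Now write $K=\Lambda^{-1}C$, where $\Lambda=\diag(w_im_{ii}^p)$ and $C_{ij}=w_{ij}m_{ij}^p$ for $i\neq j$. Since $\Lambda^{-1}C$ and $\Lambda^{-1}C^{\mathsf T}$ have the same eigenvalues,
\begin{equation}\label{eq:transpose}
S_{p,W}(M)=S_{p,W^{\mathsf T}}(M^{\mathsf T}).
\end{equation}
The claims for women follow.

For $p=0$, admissibility gives (i) and \eqref{eq:transpose} directly. The irreducible stochastic matrix $P=(w_{ij}/w_i)$, with zero diagonal, has stationary distribution $\ell_i=w_i/\sum_kw_k$, and $\log S=\sum_i\ell_i\log\phi_i$. This gives (ii). Multiplying each column $j$ by $e^{\beta_j}$ adds $\beta-P\beta$ to the vector $(\log\phi_i)_i$. Every vector orthogonal to $\ell$ has this form, which gives (iii).
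\end{proof}

\subsection{A rigidity result for means}\label{sub:rigidity}

In this subsection we work with logarithms. A \emph{mean} is a function $F:\R^{n-1}\to\R$ that is strictly increasing in each coordinate and satisfies $F(0)=0$ and $F(\xi+c\mathbf 1)=F(\xi)+c$ for all $c\in\R$. Every mean is $1$-Lipschitz in the maximum norm. For a positive probability vector $\pi$, the \emph{power means} are
\[
L_p(\xi;\pi):=\frac1p\log\sum_j\pi_je^{p\xi_j}\quad(p\ne0),
\qquad
L_0(\xi;\pi):=\sum_j\pi_j\xi_j.
\]
An \emph{array} is a real vector $s=(s_{ij})_{i\ne j}$, with rows $s_{i\cdot}$ and columns $s_{\cdot j}$ in $\R^{n-1}$.

We use the following classical result; see \citet{debreu1960} and \citet[Theorem~III.4.1]{wakker1989}. When a coordinate $j$ has been specified, $(x,\xi)$ denotes the vector with $j$th coordinate $x$ and remaining coordinates $\xi$.

\begin{theoremDW}
Let $Q$ be a product of $m\ge2$ open intervals, and let $F:Q\to\R$ be continuous and strictly increasing in each coordinate. Suppose that, for each coordinate $j$, the sign of $F(x,\xi)-F(x,\alpha)$ does not depend on $x$. If $m=2$, assume also the hexagon condition: $F(x_1,\xi_0)=F(x_0,\xi_1)$ and $F(x_2,\xi_0)=F(x_1,\xi_1)=F(x_0,\xi_2)$ imply $F(x_2,\xi_1)=F(x_1,\xi_2)$. Then there are continuous functions $u_j$ such that $F(\xi)$ and $\sum_ju_j(\xi_j)$ order $Q$ in the same way. Any other such functions have the form $Au_j+B_j$ with a common $A>0$.
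\end{theoremDW}

\begin{proposition}\label{prop:rigidity}
Let $n\ge3$, let $F_i$ and $G_i$ $(i\in T)$ be means, and set
\[
\Phi_i(s):=F_i(s_{i\cdot})-G_i(s_{\cdot i}).
\]
Suppose that, for every array $s$,
\begin{equation}\label{eq:conservation}
\text{if $n-1$ of the numbers $\Phi_1(s),\dots,\Phi_n(s)$ vanish, then all of them do.}
\end{equation}
Then there exist $p\in\R$ and an admissible $W$ such that, for every $i\in T$,
\begin{equation}\label{eq:power}
F_i=L_p(\,\cdot\,;w_{i\cdot}/w_i),\qquad G_i=L_p(\,\cdot\,;w_{\cdot i}/w_i).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the closed set of arrays at which all $\Phi_i$ vanish. It contains $0$. Steps 1--3 show that, near any $s^*\in\mathcal B$, each of the $2n$ means is a power mean plus a constant. Step 4 matches the exponents and weights near $0$, and Step 5 extends the formula to all arguments.

We use one consequence of the intermediate value theorem repeatedly. If an equation is jointly continuous in an unknown and some parameters, and strictly monotone in the unknown, then a solution persists under small changes of the parameters and varies continuously with them.

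\medskip
\emph{Step 1: A cancellation property.}
Fix $s^*\in\mathcal B$ and $i\ne j$, and write $F=F_i$ and $G=G_i$. Write row $i$ of an array as $(x,\xi)$ with $x=s_{ij}$, and column $i$ as $(y,\eta)$ with $y=s_{ji}$. We claim that, for all rows close enough to $s^*_{i\cdot}$ and all columns close enough to $s^*_{\cdot i}$,
\begin{equation}\label{eq:cancel}
\left.
\begin{aligned}
F(x,\xi)&=G(y,\eta)\\
F(x,\tilde\xi)&=G(y,\tilde\eta)\\
F(x',\xi)&=G(y',\eta)
\end{aligned}
\right\}
\quad\Longrightarrow\quad
F(x',\tilde\xi)=G(y',\tilde\eta).
\end{equation}

List the types other than $i$ as $k_1=j,k_2,\dots,k_{n-1}$. In $s^*$, replace row $i$ by $(x,\xi)$ and column $i$ by $(y,\eta)$, so that $\Phi_i=0$. For $t=1,\dots,n-2$ in turn, adjust the entry $(k_t,k_{t+1})$ to make $\Phi_{k_t}=0$. These adjustments exist when the new row and column are close enough to the old ones. Each affects only $\Phi_{k_t}$ and $\Phi_{k_{t+1}}$, so the earlier equations are preserved. By \eqref{eq:conservation}, the resulting array $s$ lies in $\mathcal B$. Construct $\tilde s\in\mathcal B$ in the same way from $(x,\tilde\xi)$ and $(y,\tilde\eta)$.

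The arrays $s$ and $\tilde s$ have the same row $j$ and the same column $j$. Indeed, both have $x$ at $(i,j)$ and $y$ at $(j,i)$, and the only other entry of this row and column that was changed is $(j,k_2)$, which is determined by $\Phi_j=0$.

Now replace $(x,y)$ by $(x',y')$ in both arrays. Only $\Phi_i$ and $\Phi_j$ can change, and $\Phi_j$ still takes the same value in the two arrays. In the first array $\Phi_i=0$ by assumption, so $\Phi_j=0$ by \eqref{eq:conservation}. Hence $\Phi_j=0$ in the second array, and \eqref{eq:conservation} gives $\Phi_i=0$ there. This proves \eqref{eq:cancel}.

\medskip
\emph{Step 2: Local additivity.}
We claim that, on a small open cube $Q$ centered at $s^*_{i\cdot}$ and for every coordinate $j$,
\begin{equation}\label{eq:cancelF}
\left.
\begin{aligned}
F(x,\xi)&=F(a,\alpha)\\
F(x,\tilde\xi)&=F(a,\tilde\alpha)\\
F(x',\xi)&=F(a',\alpha)
\end{aligned}
\right\}
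\quad\Longrightarrow\quad
F(x',\tilde\xi)=F(a',\tilde\alpha).
\end{equation}
Call the three common values $z,\tilde z,z'$. They are close to $G(s^*_{\cdot i})$. Put $y=s^*_{ji}$. Since $n\ge3$, the vector $\eta$ has at least one coordinate, so we can choose $\eta$ and $\tilde\eta$ with $G(y,\eta)=z$ and $G(y,\tilde\eta)=\tilde z$. Then choose $y'$ with $G(y',\eta)=z'$. All these choices can be made close to $s^*_{\cdot i}$. Two applications of \eqref{eq:cancel} show that both sides of the conclusion equal $G(y',\tilde\eta)$.

We now check the hypotheses of Theorem DW. Taking $a=x$, $a'=x'$, and $\alpha=\xi$ in \eqref{eq:cancelF} shows that the continuous function $x\mapsto F(x,\tilde\xi)-F(x,\tilde\alpha)$ vanishes either everywhere or nowhere. Its sign is therefore constant. The hexagon condition is the case
\[
(x,x',a,a')=(x_1,x_2,x_0,x_1),\qquad(\xi,\tilde\xi,\alpha,\tilde\alpha)=(\xi_0,\xi_1,\xi_1,\xi_2)
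\]
of \eqref{eq:cancelF}. Hence $F$ orders $Q$ as $\sum_ju_j(\xi_j)$ does, for some continuous and strictly increasing functions $u_j$.

\medskip
\emph{Step 3: Local power means.}
Let $Q$ have radius $2\delta$, and let $Q'$ be the concentric cube of radius $\delta$. For $|c|<\delta$, the identity $F(\xi+c\mathbf 1)=F(\xi)+c$ shows that $\sum_ju_j(\xi_j+c)$ also orders $Q'$ as $F$ does. The uniqueness part of Theorem DW, applied on $Q'$, gives
\begin{equation}\label{eq:affine}
u_j(x+c)=A(c)u_j(x)+B_j(c),\qquad A(c)>0.
\end{equation}
Evaluating at two values of $x$ and solving for $A(c)$ and $B_j(c)$ shows that these functions are continuous. Integration over $c$ gives
\[
\int_x^{x+\delta/2}u_j=u_j(x)\int_0^{\delta/2}A+\int_0^{\delta/2}B_j.
\]
Thus $u_j$ is continuously differentiable on the $j$th side of $Q'$, and so are $A$ and $B_j$ near $0$. Differentiating \eqref{eq:affine} at $c=0$ yields $u_j'=pu_j+B_j'(0)$, where $p:=A'(0)$ does not depend on $j$. Therefore $u_j'(x)=\kappa_je^{px}$ with $\kappa_j>0$.

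It follows that $F$ orders $Q'$ as $L:=L_p(\,\cdot\,;\kappa/\sum_j\kappa_j)$ does. For $\xi\in Q'$, put $c=L(\xi)-L(s^*_{i\cdot})$. Then $|c|<\delta$ and $L(\xi)=L(s^*_{i\cdot}+c\mathbf 1)$, so $F(\xi)=F(s^*_{i\cdot})+c$. Hence $F_i-L$ is constant on $Q'$. Transposing all arrays exchanges the roles of $F_i$ and $G_i$, so $G_i$ is likewise a power mean plus a constant near $s^*_{\cdot i}$.

\medskip
\emph{Step 4: A common exponent and admissible weights.}
Apply Step 3 at $s^*=0$, where the constants vanish. Near $0$ we have $F_i=L_{p_i}(\,\cdot\,;\pi_{i\cdot})$ and $G_j=L_{q_j}(\,\cdot\,;\pi'_{\cdot j})$, with positive partial derivatives
\[
P_{ij}:=\frac{\partial F_i}{\partial s_{ij}}=\pi_{ij}e^{p_i(s_{ij}-F_i)},
\qquad
P'_{ij}:=\frac{\partial G_j}{\partial s_{ij}}=\pi'_{ij}e^{q_j(s_{ij}-G_j)}.
\]
A linear relation $\sum_i\lambda_i\,d\Phi_i=0$ is equivalent to
\begin{equation}\label{eq:multipliers}
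\lambda_iP_{ij}=\lambda_jP'_{ij}\qquad(i\ne j).
\end{equation}
In a nontrivial relation, all $\lambda_i$ are thus nonzero and of the same sign. In particular, $d\Phi_1,\dots,d\Phi_{n-1}$ are linearly independent. By \eqref{eq:conservation}, $\mathcal B$ coincides near $0$ with the smooth manifold $\Phi_1=\dots=\Phi_{n-1}=0$. Since $\Phi_n$ vanishes on this manifold, a relation \eqref{eq:multipliers} with all $\lambda_i>0$ holds at each of its points near $0$.

At $s=0$, define $w_{ij}:=\lambda_i\pi_{ij}=\lambda_j\pi'_{ij}$. Row $i$ and column $i$ of $W$ both sum to $\lambda_i$. Hence $W$ is admissible, $\pi_{i\cdot}=w_{i\cdot}/w_i$, and $\pi'_{\cdot i}=w_{\cdot i}/w_i$. The tangent space of $\mathcal B$ at $0$ consists of the arrays $\dot s$ with $\sum_jw_{ij}\dot s_{ij}=\sum_jw_{ji}\dot s_{ji}$ for all $i$. For each directed cycle of types, it therefore contains the vector equal to $1/w_{kl}$ on the arcs $(k,l)$ of the cycle and to zero elsewhere.

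Equation \eqref{eq:multipliers} also gives $P_{ij}P_{ji}=P'_{ij}P'_{ji}$ on $\mathcal B$ near $0$. Write $z_i$ for the common value of $F_i$ and $G_i$ on $\mathcal B$. Taking logarithms, we find that
\[
(p_i-q_j)s_{ij}+(p_j-q_i)s_{ji}+(q_i-p_i)z_i+(q_j-p_j)z_j
\]
is constant there. Choose $k\notin\{i,j\}$ and differentiate at $0$ along the tangent vector of the cycle $i\to k\to i$. The derivatives of $s_{ij}$, $s_{ji}$, and $z_j$ vanish, while that of $z_i$ is positive. Thus $p_i=q_i$ for every $i$. Differentiating along the cycle $i\to j\to k\to i$ then gives $p_i=q_j$. All exponents therefore equal one number $p$, and \eqref{eq:power} holds near $0$.

\medskip
\emph{Step 5: Continuation.}
Let $\widehat F_i$ and $\widehat G_i$ be the real-analytic functions on the right-hand sides of \eqref{eq:power}, and let $\widehat{\mathcal B}$ be the corresponding set of arrays. Put $\chi(x)=e^{px}$ if $p\ne0$ and $\chi(x)=x$ if $p=0$. Then $s\in\widehat{\mathcal B}$ exactly when each row sum of the array $(w_{ij}\chi(s_{ij}))$ equals the corresponding column sum. Thus $\widehat{\mathcal B}$ is homeomorphic to a convex set and is connected.

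Let $\Omega$ be the set of $s\in\widehat{\mathcal B}$ such that, for every $i$, $F_i=\widehat F_i$ near $s_{i\cdot}$ and $G_i=\widehat G_i$ near $s_{\cdot i}$. It is open in $\widehat{\mathcal B}$, contains $0$, and is contained in $\mathcal B$. Any limit point $s^*$ of $\Omega$ lies in both $\mathcal B$ and $\widehat{\mathcal B}$. By Step 3, $F_i$ is real-analytic on a cube around $s^*_{i\cdot}$. It equals $\widehat F_i$ on a nonempty open subset of that cube, and hence on the whole cube. The same argument applies to $G_i$. So $\Omega$ is closed, and $\Omega=\widehat{\mathcal B}$.

Finally, every vector in $\R^{n-1}$ is row $i$ of some $s\in\widehat{\mathcal B}$, because the remaining entries can be chosen to make $(w_{kl}\chi(s_{kl}))$ symmetric. The same is true of columns. Therefore \eqref{eq:power} holds everywhere.
\end{proof}

\subsection{Axiomatization of the spectral odds ratio}\label{sub:main}

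We first record what the standard axioms imply for individual cells. For rows $i\ne k$ and columns $j\ne l$, the \emph{swap toward $(i,j)$ and $(k,l)$} adds some $\eps>0$ to these two cells and subtracts $\eps$ from $(i,l)$ and $(k,j)$, keeping all entries positive.

\begin{lemma}\label{lem:cells}
Let $I$ satisfy Marginal Independence and Continuity.
\begin{enumerate}[label=(\roman*)]
\item If no swap toward $(i,j)$ and $(k,l)$ lowers $I$, then $I$ is nondecreasing in $m_{ij}$ and $m_{kl}$ and nonincreasing in $m_{il}$ and $m_{kj}$.
\item Under Marginal Monotonicity, $I$ is nondecreasing in each diagonal entry and nonincreasing in each off-diagonal entry. It rises strictly when two or more diagonal entries are raised.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), select one of the four cells. Of the two rows and two columns involved, multiply the row and the column that do not contain it by a large $t$. Perform the swap and undo the rescaling. The selected cell changes by $\pm\eps$, the other three change by at most $\eps/t$, and $I$ does not fall. Now let $t\to\infty$.

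The first claim in (ii) follows from (i). For the second, let $M'$ be obtained from $M$ by raising $m_{kk}$ and $m_{ll}$. Divide rows $k$ and $l$ of $M'$ by a number slightly above one. For small $\eps>0$, the result has weakly larger diagonal entries and weakly smaller off-diagonal entries than $M^{kl,\eps}$. Hence $I(M')\ge I(M^{kl,\eps})>I(M)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}[label=(\alph*)]
\item If an index $I$ satisfies the standard axioms and Type Unanimity, then there is a unique $p\in\R$ such that
\[
\sgn\bigl(I(M)-I(\one)\bigr)=\sgn\bigl(O_p(M)-1\bigr)\qquad(M\in\Mpos).
\]
\item An index $I$ satisfies the standard axioms, Type Unanimity, and Diagonal Scale Independence if and only if there exist $p\in\R$ and a continuous, strictly increasing $f:\R_{>0}\to\R$ such that
\[
I(M)=f\bigl(O_p(M)\bigr)\qquad(M\in\Mpos).
\]
\end{enumerate}
\end{theorem}

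\begin{proof}
We begin with the ``if'' direction of (b). Relabeling types conjugates $K$ by a permutation matrix, or reorders the product when $p=0$, so Type Invariance holds. Side Invariance is \eqref{eq:transpose}. The other standard axioms and Diagonal Scale Independence follow from Proposition~\ref{prop:properties}(i). In $\one^{i,M}$, type-$i$ men have score $\phi_i(M)$ and all other men have score one. By Proposition~\ref{prop:properties}(ii), $S_p(\one^{i,M})-1$ has the sign of $\phi_i(M)-1$. Applying the same part to $M$ gives Type Unanimity.

Now suppose that $I$ satisfies the hypotheses of (a). Call $M$ \emph{neutral} if $I(M)=I(\one)$.

\medskip
\emph{Step 1: Neutral rows.}
For $d\in\R$ and $\xi\in\R^{n-1}$, let $R_i(d,\xi)$ be $\one$ with row $i$ replaced by the row with diagonal entry $e^d$ and other entries $e^{\xi_j}$. By Type Invariance, its index depends neither on $i$ nor on the order of the coordinates of $\xi$. By Marginal Independence and Lemma~\ref{lem:cells}, this index is at most $I(\one)$ when $d=\min_j\xi_j$ and at least $I(\one)$ when $d=\max_j\xi_j$. Hence some $d$ makes $R_i(d,\xi)$ neutral.

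This $d$ is unique. If $d<d'$ both had the property, Type Unanimity would give two neutral matrices with the same off-diagonal entries and with constant diagonals $e^d$ and $e^{d'}$. This contradicts Lemma~\ref{lem:cells}(ii).

Write $F(\xi)$ for this $d$. Then $I(R_i(d,\xi))-I(\one)$ has the sign of $d-F(\xi)$. The function $F$ is symmetric and nondecreasing, with $F(0)=0$ and $F(\xi+c\mathbf 1)=F(\xi)+c$. In particular, it is continuous.

\medskip
\emph{Step 2: Slacks.}
Define the \emph{slack} of row $i$ by
\[
\delta_i(M):=\log m_{ii}-F\bigl((\log m_{ij})_{j\ne i}\bigr).
\]
By Type Unanimity, a matrix whose slacks all vanish is neutral. Lemma~\ref{lem:cells}(ii) therefore implies the following.
\begin{equation}\label{eq:slack}
\begin{gathered}
\text{If the slacks of a neutral matrix are all nonnegative or all nonpositive,}\\
\text{then at most one of them is nonzero.}
\end{gathered}
\end{equation}
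For an array $s$, let $M(s)$ have off-diagonal entries $e^{s_{ij}}$ and diagonal entries $e^{F(s_{\cdot i})}$. Its transpose has zero slacks, so $M(s)$ is neutral by Side Invariance. Its own slacks are
\[
\delta_i(M(s))=F(s_{\cdot i})-F(s_{i\cdot}).
\]

\medskip
\emph{Step 3: $F$ is strictly increasing.}
Let $s$ be a symmetric array. Let $h_1(t)$, $h_2(t)$, and $h_3(t)$ be the values of $F$ at rows $1$, $2$, and $3$ when $s_{12}$, $s_{21}$, and $s_{32}$, respectively, are replaced by $t$. We claim the following.
\begin{equation}\label{eq:flat}
\begin{gathered}
\text{If $h_1$ is constant on an interval on which $h_2$ is not,}\\
\text{then $h_3$ is constant near $s_{32}$.}
\end{gathered}
\end{equation}
Choose $x,x'$ in the interval with $h_2(x)<h_2(x')$. Obtain $s'$ from $s$ by setting $s'_{21}=x$ and $s'_{12}=x'$. The neutral matrix $M(s')$ has slack $h_2(x')-h_2(x)>0$ in row $2$ and zero slack elsewhere. Multiply its second column by $e^{-\eps}$ for a small $\eps>0$. The matrix stays neutral, the slack of row $2$ stays positive, and the other slacks are nonnegative. By \eqref{eq:slack}, row $3$ still has zero slack, so $h_3(s_{32}-\eps)=h_3(s_{32})$. Exchanging $x$ and $x'$ and multiplying by $e^{\eps}$ gives $h_3(s_{32}+\eps)=h_3(s_{32})$. This proves \eqref{eq:flat}.

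Next, consider $g(t):=F(t,0,\dots,0)$. Suppose that $g(t)=0$. The matrix with $m_{k1}=e^t$ for $k\ne1$ and all other entries one then has zero slacks and is neutral. Dividing its first column by $e^t$ gives $R_1(-t,0)$, so $t=0$ by Step 1. Let $\Sigma$ be the set of points near which $g$ is not constant. Since $g$ is continuous and vanishes only at $0$, the set $\Sigma$ contains numbers of both signs arbitrarily close to $0$.

The set $\Sigma$ is also closed under addition. To see this, take $b,c\in\Sigma$, and let $s$ have $s_{2k}=s_{k2}=c$ for $k\ne2$ and zeros elsewhere. Then $h_1=h_3=g$ and $h_2(t)=c+g(t-c)$. If $b+c\notin\Sigma$, then $h_1$ is constant on a small interval around $b+c$, while $h_2$ is not. By \eqref{eq:flat}, $c\notin\Sigma$, a contradiction. It follows that $\Sigma$ is dense in $\R$, so $g$ is strictly increasing.

Finally, suppose that $F(\,\cdot\,,\xi_3,\dots,\xi_n)$ is constant on an open interval. Let $s$ have $s_{1k}=s_{k1}=\xi_k$ for $k\ge3$ and all other entries equal to $\xi_3$. Then $h_1$ is constant on that interval, whereas $h_2(t)=h_3(t)=\xi_3+g(t-\xi_3)$ is strictly increasing. This contradicts \eqref{eq:flat}. Thus $F$ is a mean.

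\medskip
\emph{Step 4: $F$ is a power mean.}
We verify \eqref{eq:conservation} with $F_i=G_i=F$. If it failed, some $M(s)$ would have exactly one nonzero slack, say in row $k$. If this slack is positive, shrink column $k$ slightly. By Step 3, all slacks become positive, contradicting \eqref{eq:slack}. If it is negative, enlarge column $k$ instead. Proposition~\ref{prop:rigidity} now shows that $F$ is a power mean with some exponent $p$. Its weights are equal because $F$ is symmetric. Hence $\delta_i(M)=\log\phi_i(M)$ for the scores associated with $S_p$.

\medskip
\emph{Step 5: The representation.}
Fix $M$ and put $t=S_p(M)$. By Proposition~\ref{prop:properties}(i) and (iii), $M^{[1/t]}$ has a rescaling with zero slacks, so it is neutral. By Lemma~\ref{lem:cells}(ii), $I(M)-I(\one)$ has the sign of $t-1$. This is the formula in (a). Any exponent satisfying that formula must reproduce $F$, and distinct exponents give distinct power means of $n-1\ge2$ variables. Thus $p$ is unique.

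Under Diagonal Scale Independence, $I(M^{[1/t]})=I(\one)$ implies $I(M)=I(\one^{[t]})$. Hence $I=f\circ O_p$ with $f(z):=I(\one^{[\sqrt z]})$. This function is continuous, and it is strictly increasing by Lemma~\ref{lem:cells}(ii).
\end{proof}

\subsection{Axiomatization of the weighted spectral odds ratio}\label{sub:weighted}

When types are ages, a ten-year gap should weigh more against assortativeness than a one-year gap. Weights such as $w_{ij}=|i-j|$ express this. To allow for them, we drop Type Invariance and Side Invariance and use the following axioms.

\begin{itemize}
\item \textbf{Off-Diagonal Monotonicity.} $I$ is strictly decreasing in each off-diagonal entry.
\item \textbf{Two-Sided Type Unanimity.} Both $I$ and $M\mapsto I(M^{\mathsf T})$ satisfy Type Unanimity.
\end{itemize}

The first is the counterpart of the monotonicity axiom of \citet{shorrocks1978} for mobility indices. Under Marginal Independence, it makes $I$ strictly increasing in each diagonal entry, since raising $m_{ii}$ is equivalent to lowering the rest of row $i$. It then implies Marginal Monotonicity.

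\begin{theorem}\label{thm:weighted}
Let $n\ge3$. An index $I$ satisfies Marginal Independence, Off-Diagonal Monotonicity, Continuity, Two-Sided Type Unanimity, and Diagonal Scale Independence if and only if there exist $p\in\R$, an admissible $W$, and a continuous, strictly increasing $f:\R_{>0}\to\R$ such that
\[
I(M)=f\bigl(O_{p,W}(M)\bigr)\qquad(M\in\Mpos).
\]
The exponent $p$ is unique, and $W$ is unique up to a positive multiple. Without Diagonal Scale Independence, the other axioms still imply that $I(M)-I(\one)$ has the sign of $O_{p,W}(M)-1$ for all $M$, for some such $p$ and $W$.
\end{theorem}

\begin{proof}
The ``if'' direction follows from Proposition~\ref{prop:properties} and \eqref{eq:transpose}, as in Theorem~\ref{thm:main}.

Conversely, let $F_i(\xi)$ be the number $d$ that makes $R_i(d,\xi)$ neutral. It exists as in Step 1 of the preceding proof. Strict monotonicity of $I$ makes it unique and strictly increasing in $\xi$, so $F_i$ is a mean by Marginal Independence. Define the means $G_i$ in the same way from columns.

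Given an array $s$, consider the two matrices with off-diagonal entries $e^{s_{ij}}$ and with diagonal entries $e^{F_i(s_{i\cdot})}$ and $e^{G_i(s_{\cdot i})}$, respectively. Both are neutral by Two-Sided Type Unanimity. They therefore cannot differ in exactly one diagonal entry, which is condition \eqref{eq:conservation}. Proposition~\ref{prop:rigidity} supplies $p$ and $W$, and Step 5 of the preceding proof applies with $S_{p,W}$ in place of $S_p$.

For uniqueness, any representation must reproduce the means $F_i$. These determine $p$ and the stochastic matrix $(w_{ij}/w_i)$. Its stationary distribution determines $(w_i)$ up to a multiple.
\end{proof}

Empirical studies often report type-specific measures together with their average \citep{eika2019}. The next axiom asks for a minimal version of this structure, with scores that depend on a type's own matches.

\begin{itemize}
\item \textbf{Type Averaging.} There are functions $\alpha_i,\beta_j:\R_{>0}^n\to\R$, each equal to $I(\one)$ at the all-one vector, such that, for every $M$,
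\[
\min_i\alpha_i(m_{i\cdot})\le I(M)\le\max_i\alpha_i(m_{i\cdot}),
\qquad
\min_j\beta_j(m_{\cdot j})\le I(M)\le\max_j\beta_j(m_{\cdot j}).
\]
\end{itemize}

\begin{corollary}\label{cor:average}
Theorem~\ref{thm:weighted} remains true with Type Averaging in place of Two-Sided Type Unanimity.
\end{corollary}

\begin{proof}
The index $f\circ O_{p,W}$ satisfies Type Averaging with $\alpha_i=f(\phi_i^2)$ and $\beta_j=f(\psi_j^2)$. Conversely, suppose that $I(\one^{i,M})\ge I(\one)$ for every $i$, and let $N=M^{[\lambda]}$ with $\lambda>1$. Then $I(\one^{i,N})>I(\one)$. All rows of $\one^{i,N}$ other than row $i$ have score $I(\one)$, so row $i$ of $N$ has a score above $I(\one)$. This holds for every $i$, so $I(N)>I(\one)$. Letting $\lambda\downarrow1$ gives $I(M)\ge I(\one)$. The reverse inequalities and the columns are handled in the same way.
\end{proof}

\begin{remark}
Marginal Monotonicity would not suffice in Theorem~\ref{thm:weighted}. Any mean of the $n-1$ numbers $\log\bigl(m_{11}m_{jj}/(m_{1j}m_{j1})\bigr)$ satisfies it together with the other four axioms. Such an index ignores all different-type couples that do not involve type $1$.
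\end{remark}

\section{The intrinsic homogamy rate}\label{sec:H}

This section selects one member of the family and interprets it. With $D=\diag(m_{11},\dots,m_{nn})$, define the \textbf{intrinsic homogamy rate}
\begin{equation}\label{eq:H}
H(M):=\frac1{r(D^{-1}M)}=\frac{S_1(M)}{S_1(M)+n-1}.
\end{equation}
The equality holds because, for $p=1$ and equal weights, $D^{-1}M$ is the identity matrix plus $(n-1)K$. The index ranges over $(0,1)$ and equals $1/n$ under random matching. For $n=2$, the number $2H-1$ is the coefficient of colligation of \citet{yule1912}.

\subsection{Axiomatization based on pooling}

The axiomatizations of ALR and the normalized trace in \citet{chiappori2025} restrict how an index responds to pooling populations. A marginal-independent index cannot be expected to ignore all pooling, since the sum of two random matchings with different marginals can be assortative. This effect is absent when the two populations differ only in the matches of one type.

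\begin{itemize}
\item \textbf{Single-Type Pooling.} If $M$ and $M'$ differ in at most one row and $I(M)=I(M')$, then $I(M+M')=I(M)$.
\end{itemize}

The two-type odds ratio satisfies this axiom as well.

\begin{theorem}\label{thm:pooling}
Let $n\ge3$. An index satisfies the standard axioms, Type Unanimity, Diagonal Scale Independence, and Single-Type Pooling if and only if it is a continuous, strictly increasing function of $H$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:H}, it suffices to show that $S_p$ satisfies Single-Type Pooling exactly when $p=1$.

Let $p=1$, and suppose that $M$ and $M'$ differ only in row $i$, with $S_1(M)=S_1(M')=t$. By Proposition~\ref{prop:properties}(iii), there are positive vectors $a$ and $a'$ such that every $\psi_j$ equals $t$ at both $\diag(a)M$ and $\diag(a')M'$. We may take $a_i=a'_i=1$. For $p=1$, the equations $\psi_j=t$ are linear and homogeneous in the entries, so they hold at $\diag(a)M+\diag(a')M'$. This matrix is $M+M'$ with each row $k\ne i$ multiplied by $(a_k+a'_k)/2$. Proposition~\ref{prop:properties}(i) and (ii) give $S_1(M+M')=t$.

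Conversely, suppose that $S_p$ satisfies the axiom. For $u\in\R_{>0}^{n-1}$, let $\mu_p(u)$ be the ordinary power mean of order $p$ with equal weights. Replacing the first row of $\one$ by $(d,u)$ gives a neutral matrix exactly when $d=\mu_p(u)$. Pooling two such matrices and halving the other rows yields $\mu_p(u+u')=\mu_p(u)+\mu_p(u')$. Summing over the $n-1$ cyclic shifts of $u$ gives $\sum_ju_j=(n-1)\mu_p(u)$. Hence $p=1$.
\end{proof}

\subsection{Interpretation as a share of same-type couples}

The \emph{homogamy rates} of type-$i$ men and women are $m_{ii}/x_i(M)$ and $m_{ii}/y_i(M)$. Call $M$ \emph{balanced} if $x_i(M)=y_i(M)$ for every $i$. Each positive type distribution is the common marginal of exactly one rescaling of $M$ \citep{sinkhorn1967}.

\begin{proposition}\label{prop:H}
\begin{enumerate}[label=(\roman*)]
\item $H$ is the only marginal-independent index that always lies between the lowest and the highest homogamy rate of men.
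\item For every $M\in\Mpos$,
\[
H(M)=\min\bigl\{\sigma(N)/|N|:N\text{ is a balanced rescaling of }M\bigr\}.
\]
The minimum is attained at a matrix in which all $2n$ homogamy rates equal $H(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p=1$ and equal weights, the homogamy rate of type-$i$ men is $\phi_i/(\phi_i+n-1)$. Part (i) thus follows from \eqref{eq:H} and Proposition~\ref{prop:properties}.

For (ii), let $A=D^{-1}M$ have Perron root $r$ and positive left and right eigenvectors $\ell$ and $v$. The rescaling $(\ell_iA_{ij}v_j)$ has diagonal entries $\ell_iv_i$, and its row and column sums are both $r\ell_iv_i$. It is balanced, and all its homogamy rates equal $1/r$.

Now let $N=(a_iA_{ij}b_j)$ be balanced, with $|N|=1$, marginals $x_i$, and homogamy rates $h_i=a_ib_i/x_i$. The matrices $P_{ij}=N_{ij}/x_i$ and $P^*_{ij}=A_{ij}v_j/(rv_i)$ are stochastic, and
\[
\log(P_{ij}/P^*_{ij})=\log(rh_i)+\log(b_j/v_j)-\log(b_i/v_i).
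\]
Because $N$ is balanced, the last two terms cancel when summed against $N_{ij}$. Nonnegativity of relative entropy and Jensen's inequality give
\[
0\le\sum_{i,j}N_{ij}\log\frac{P_{ij}}{P^*_{ij}}=\sum_ix_i\log(rh_i)\le\log\bigl(r\sigma(N)\bigr).\qedhere
\]
\end{proof}

In the model of \citet{choo2006}, the table of couples is a rescaling of $(e^{Z_{ij}/2})$, where $Z$ is the systematic marital surplus. Hence $H$ depends only on $Z$. It is the share of same-type couples that this surplus guarantees whenever husbands and wives have the same type distribution.

Formula \eqref{eq:H} extends continuously to nonnegative matrices with positive diagonal. On this domain, $H=1$ exactly when the positive off-diagonal cells contain no directed cycle. For two types, this is the usual condition $m_{12}m_{21}=0$ for an infinite odds ratio. By contrast, a single empty off-diagonal cell makes $O_0$ infinite, however many types there are.

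\begin{remark}
The index applies without change to the link tables that \citet{imamura2025} use for many-to-many markets, and it is unaffected by type-specific attrition between stages. Consider
\[
M=\begin{pmatrix}32&4&4\\4&2&1\\4&1&2\end{pmatrix},
\qquad
M'=\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.
\]
The table $M'$ arises from $M$ if each type-$1$ individual independently keeps each link with probability $1/4$, regardless of the partner, and everyone else keeps all links. ALR, which equals $\sigma(M)|M|/\sum_ix_i(M)y_i(M)$, rises from about $1.14$ to $1.5$. The intrinsic homogamy rate is $1/2$ in both tables.
\end{remark}

\section{Dominance and ordered types}\label{sec:robust}

\subsection{Comparisons on which all indices agree}

In the spirit of \citet{atkinson1970}, we ask when the choice of index does not matter. For a cycle $C=(i_1,\dots,i_k)$ of $k\ge2$ distinct types, with $i_{k+1}=i_1$, define the \emph{cycle odds ratio}
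\[
\theta_C(M):=\prod_{t=1}^k\frac{m_{i_ti_t}}{m_{i_ti_{t+1}}}.
\]

\begin{proposition}\label{prop:dominance}
For $M,M'\in\Mpos$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $I(M)\ge I(M')$ for every index satisfying Marginal Independence, Marginal Monotonicity, and Continuity.
\item $O_{1,W}(M)\ge O_{1,W}(M')$ for every admissible $W$.
\item $\theta_C(M)\ge\theta_C(M')$ for every cycle $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:properties}(i) shows that (i) implies (ii).

Assume (ii) and fix $C$. Give weight $1$ to the arcs of $C$, and weight $\eps$ to both arcs between $i_1$ and each type outside $C$. Then add $\eps^2$ to every arc. The resulting $W$ is admissible. As $\eps\to0$, the vector $w_{i\cdot}/w_i$ concentrates on the successor of $i$ if $i\in C$, and on $i_1$ otherwise. The only cycle in the support of the limit of $K$ is $C$, so $r(K)\to\theta_C(M)^{-1/k}$. Thus $O_{1,W}\to\theta_C^{2/k}$, and (iii) follows.

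Assume (iii) and set $c_{ij}=\log(m'_{ij}/m'_{ii})-\log(m_{ij}/m_{ii})$. Every cycle has nonnegative total $c$-length. The shortest-path distances $\beta_j$ from type $1$ are therefore finite and satisfy $\beta_j-\beta_i\le c_{ij}$. The rescalings $(e^{\beta_j-\beta_i}m_{ij}/m_{ii})$ and $(m'_{ij}/m'_{ii})$ both have unit diagonal, and the first has weakly smaller off-diagonal entries. Lemma~\ref{lem:cells}(ii) gives (i).
\end{proof}

\subsection{Monotonicity with ordered types}

With ordered types, one might want the index to respect every swap that aligns partners' ranks, including swaps that create no same-type couples.

\begin{itemize}
\item \textbf{Concordance Monotonicity.} If $i<k$ and $j<l$, no swap toward $(i,j)$ and $(k,l)$ lowers $I$.
\end{itemize}

Under Marginal Independence, this requirement discards all but four cells of the table.

\begin{proposition}\label{prop:corner}
An index satisfies Marginal Independence, Continuity, and Concordance Monotonicity if and only if it is a continuous, nondecreasing function of $m_{11}m_{nn}/(m_{1n}m_{n1})$.
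\end{proposition}

\begin{proof}
The swaps in the axiom never lower $m_{11}$ or $m_{nn}$ and never raise $m_{1n}$ or $m_{n1}$, which gives the ``if'' direction. Conversely, every cell other than $(1,n)$ and $(n,1)$ is raised by some such swap, and every cell other than $(1,1)$ and $(n,n)$ is lowered by one. By Lemma~\ref{lem:cells}(i), $I$ depends only on the four corners and is nondecreasing in $m_{11}$. A rescaling sets the other three corners to one and $m_{11}$ to the stated ratio.
\end{proof}

This is why Theorem~\ref{thm:weighted} lets the order of types enter through the weights.

\section{Conclusion}\label{sec:conclusion}

The odds ratio has a natural extension to any number of types. Among indices satisfying the standard axioms, agreement with unanimous verdicts of the types forces a spectral criterion for positive sorting. Two further properties of the two-type odds ratio then determine the entire ranking, which is that of the intrinsic homogamy rate. It can be computed from a single eigenvalue and compared across markets with different marginals. Our results take the classification of types as given, and the indices can change when types are merged. Like other functions of odds ratios, they can also be sensitive to thinly populated cells, and we have not studied their sampling properties.

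\begin{thebibliography}{99}

\bibitem[Atkinson(1970)]{atkinson1970}
Atkinson, A. B. (1970). On the measurement of inequality. \emph{Journal of Economic Theory}, 2, 244--263.

\bibitem[Burk(1936)]{burk1936}
Burk (Bergson), A. (1936). Real income, expenditure proportionality, and Frisch's ``New methods of measuring marginal utility.'' \emph{Review of Economic Studies}, 4, 33--52.

\bibitem[Chiappori et~al.(2025)]{chiappori2025}
Chiappori, P.-A., Costa Dias, M., Meghir, C., and Zhang, H. (2025). Changes in marital sorting: Theory and evidence from the US. \emph{Journal of Political Economy}, 133.

\bibitem[Choo and Siow(2006)]{choo2006}
Choo, E. and Siow, A. (2006). Who marries whom and why. \emph{Journal of Political Economy}, 114, 175--201.

\bibitem[Darroch and McCloud(1986)]{darroch1986}
Darroch, J. N. and McCloud, P. I. (1986). Category distinguishability and observer agreement. \emph{Australian Journal of Statistics}, 28, 371--388.

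\bibitem[Debreu(1960)]{debreu1960}
Debreu, G. (1960). Topological methods in cardinal utility theory. In \emph{Mathematical Methods in the Social Sciences}, 16--26. Stanford University Press.

\bibitem[Echenique and Fryer(2007)]{echenique2007}
Echenique, F. and Fryer, R. G. (2007). A measure of segregation based on social interactions. \emph{Quarterly Journal of Economics}, 122, 441--485.

\bibitem[Edwards(1963)]{edwards1963}
Edwards, A. W. F. (1963). The measure of association in a $2\times2$ table. \emph{Journal of the Royal Statistical Society, Series A}, 126, 109--114.

\bibitem[Eika et~al.(2019)]{eika2019}
Eika, L., Mogstad, M., and Zafar, B. (2019). Educational assortative mating and household income inequality. \emph{Journal of Political Economy}, 127, 2795--2835.

\bibitem[Frankel and Volij(2011)]{frankel2011}
Frankel, D. M. and Volij, O. (2011). Measuring school segregation. \emph{Journal of Economic Theory}, 146, 1--38.

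\bibitem[Friedland and Karlin(1975)]{friedland1975}
Friedland, S. and Karlin, S. (1975). Some inequalities for the spectral radius of non-negative matrices and applications. \emph{Duke Mathematical Journal}, 42, 459--490.

\bibitem[Gaubert and Gunawardena(2004)]{gaubert2004}
Gaubert, S. and Gunawardena, J. (2004). The Perron--Frobenius theorem for homogeneous, monotone functions. \emph{Transactions of the American Mathematical Society}, 356, 4931--4950.

\bibitem[Horn and Johnson(2013)]{horn2013}
Horn, R. A. and Johnson, C. R. (2013). \emph{Matrix Analysis}, 2nd edition. Cambridge University Press.

\bibitem[Imamura et~al.(2025)]{imamura2025}
Imamura, K., Otani, S., Sugano, T., and Yokote, K. (2025). Measuring assortativeness: Axiomatic foundations and evidence from a Japanese marriage agency platform. arXiv:2512.21465, revised 2026.

\bibitem[Mongin and Pivato(2015)]{mongin2015}
Mongin, P. and Pivato, M. (2015). Ranking multidimensional alternatives and uncertain prospects. \emph{Journal of Economic Theory}, 157, 146--171.

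\bibitem[Mosteller(1968)]{mosteller1968}
Mosteller, F. (1968). Association and estimation in contingency tables. \emph{Journal of the American Statistical Association}, 63, 1--28.

\bibitem[Naszodi(2023)]{naszodi2023}
Naszodi, A. (2023). Historical trend in educational homophily: U-shaped or not U-shaped? Or, how to set a criterion to choose a criterion? arXiv:2305.00231.

\bibitem[Shorrocks(1978)]{shorrocks1978}
Shorrocks, A. F. (1978). The measurement of mobility. \emph{Econometrica}, 46, 1013--1024.

\bibitem[Sinkhorn(1967)]{sinkhorn1967}
Sinkhorn, R. (1967). Diagonal equivalence to matrices with prescribed row and column sums. \emph{American Mathematical Monthly}, 74, 402--405.

\bibitem[Tran(2016)]{tran2016}
Tran, N. M. (2016). HodgeRank is the limit of Perron Rank. \emph{Mathematics of Operations Research}, 41, 643--647.

\bibitem[Wakker(1989)]{wakker1989}
Wakker, P. P. (1989). \emph{Additive Representations of Preferences: A New Foundation of Decision Analysis}. Kluwer.

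\bibitem[Yule(1912)]{yule1912}
Yule, G. U. (1912). On the methods of measuring association between two attributes. \emph{Journal of the Royal Statistical Society}, 75, 579--652.

\end{thebibliography}

\appendix
\section{Independence of the axioms}

For each axiom in Theorem~\ref{thm:main}(b), this appendix gives an index that satisfies the other six but does not have the stated form. We assume $n\ge3$ and write $\mu_p$ for the ordinary power mean with equal weights. If $M$ is circulant with first row $(d,u)$, then $S_p(M)=d/\mu_p(u)$ by Proposition~\ref{prop:properties}(ii).

\begin{itemize}
\item \textbf{Marginal Independence.} Take $\prod_im_{ii}/\prod_{i\ne j}m_{ij}$.

\item \textbf{Marginal Monotonicity.} Take a constant index.

\item \textbf{Type Invariance.} Take $O_{1,W}$ with symmetric, unequal weights.

\item \textbf{Continuity.} Take a discontinuous, strictly increasing function of $O_1$.

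\item \textbf{Type Unanimity.} Take $S_0S_1$. A circulant matrix is neutral exactly when $d=\sqrt{\mu_0(u)\mu_1(u)}$. This expression exceeds $\mu_0(u)$ for nonconstant $u$, yet it tends to zero with any one coordinate. It is therefore not a power mean.

\item \textbf{Diagonal Scale Independence.} Take $\log S_1+\max\{0,\log S_2\}$. Since $\mu_2\ge\mu_1$, Proposition~\ref{prop:properties}(ii) and (iii) give $S_2\le S_1$. The index thus has the sign of $\log S_1$ and satisfies Type Unanimity. The only possible exponent is $p=1$, but circulant matrices show that the index is not a function of $S_1$.

\item \textbf{Side Invariance.} We use a nonlinear Perron root, as in \citet{gaubert2004}. Let $\mu=(\mu_1+\mu_2)/2$ and
\[
\Gamma_M(v)_i:=\mu\bigl((m_{ij}v_j)_{j\ne i}\bigr)/m_{ii}.
\]
Brouwer's theorem gives a nonzero $v\ge0$ and $\kappa>0$ with $\Gamma_M(v)=\kappa v$, and this equation forces $v>0$. Suppose that $\Gamma_M(u)\le cu$ for some $u>0$. Scale $u$ so that $u\ge v$ with equality at some $i$. Comparing $i$th coordinates gives $\kappa\le c$, with equality only if $u=v$. The reverse inequalities hold in the same way.

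These comparisons show that $I(M):=1/\kappa$ is well defined. They also give the properties in Proposition~\ref{prop:properties}(i) and, for the men's scores $m_{ii}/\mu((m_{ij})_{j\ne i})$, those in Proposition~\ref{prop:properties}(ii). Hence $I$ satisfies the other six axioms. Its neutral rows are given by $d=\mu(u)$, and $\mu$ is not a power mean. Indeed, $\mu$ exceeds $\mu_1$ at nonconstant vectors, but unlike $\mu_p$ with $p>1$, it has a positive one-sided partial derivative in a zero coordinate when the other coordinates are positive.
\end{itemize}

\end{document}
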